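\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim*}{Claim}
\newtheorem{question}{Question}

\def\R{\mathbb{R}}
\def\A{\mathfrak{A}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\X{\mathcal{X}}
\def\LL{\mathcal{L}}
\DeclareMathOperator{\Ric}{Ric}

\title[K\"ahler-Ricci Flow and Anti-Bisectional Curvature]{K\"ahler-Ricci flow does not preserve non-positive anti-bisectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of Khan and Zheng (arXiv:2011.07181) states that K\"ahler-Ricci flow preserves non-positive anti-bisectional curvature for complete metrics of bounded curvature on tube domains. We show that this statement is false in every complex dimension $n\geq 2$, so that its proof can be neither simplified nor repaired. The counterexample is explicit and can be checked with one-variable calculus. In dimension two, the statement fails even if the anti-bisectional curvature is strictly negative and the holomorphic sectional curvature is negatively pinched.

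The gap in the earlier argument is that parallel transport does not preserve polarized vectors. We compute the resulting extra term and prove a corrected statement: along a flow with curvature bounded by $K$, the anti-bisectional curvature at time $t$ is at most $C(n)K^2t$. The order in $t$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Since Hamilton's first paper on the Ricci flow \cite{Hamilton82}, many of its applications have started from a curvature condition that the flow preserves. For the K\"ahler-Ricci flow
\begin{equation}\label{KRF}
\frac{\partial \omega}{\partial t}=-\Ric(\omega),
\end{equation}
the model result is the preservation of non-negative bisectional curvature. This is due to Bando \cite{Bando} and Mok \cite{Mok} for compact manifolds, and to Shi \cite{Shi97} for complete manifolds of bounded curvature.

This paper concerns a proposed counterpart for negative curvature. Let $\Omega\subset\R^n$ be a convex domain and let $\Psi:\Omega\to\R$ be smooth with positive definite Hessian. Then $\Psi$ is the potential of a K\"ahler metric on the tube domain $T\Omega=\Omega+\sqrt{-1}\,\R^n$. A $(1,0)$-vector $\V=v^i\frac{\partial}{\partial z^i}$ is called \emph{polarized} when $v\in\R^n$, and the \emph{anti-bisectional curvature} of two polarized vectors is the real number
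\[
\A(v,w)=R(\V,\overline\W,\V,\overline\W).
\]
Khan and Zhang \cite{KhanZhang} identified this quantity, up to a constant factor, with the Ma-Trudinger-Wang tensor of the cost $\Psi(x-y)$. The main result of Khan and Zheng is the following assertion.

\begin{claim*}[\cite{KhanZheng}, Theorem 1]
If $\omega_0$ is complete, has bounded curvature and satisfies $\A\leq0$, then $\A\leq 0$ along the K\"ahler-Ricci flow starting from $\omega_0$.
\end{claim*}

Our aim was to find a simpler proof of this claim. We do not give one, because the claim is false.

\begin{theorem}\label{Counterexample}
Let $n\geq2$. Define $\tau:\R^n\to(0,\infty)$ and $\Psi:\R^n\to\R$ by
\begin{equation}\label{Potential}
\log\tau-\frac1\tau=x_1+\frac{x_2^2}{2},\qquad
\Psi=\tau+\log\tau+\frac12\sum_{j\geq3}x_j^2 .
\end{equation}
The K\"ahler metric $\omega_0$ with potential $\Psi$ is complete, has bounded curvature and satisfies $\A\leq0$. However, along the K\"ahler-Ricci flow starting from $\omega_0$, the vectors $v=(2,1,0,\dots,0)$ and $w=(2,-1,0,\dots,0)$ at the point $x_*=(-1,0,\dots,0)$ satisfy
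\[
\A_t(v,w)=\frac t8+O(t^2).
\]
In particular, $\A_t(v,w)>0$ for all small $t>0$.
\end{theorem}

The value $1/8$ refers to the conventions of Section \ref{Background}. Those of \cite{KhanZheng} change it by a positive factor. The failure also persists under stronger negativity assumptions.

\begin{theorem}\label{Strict}
There are a convex domain $\Omega\subset\R^2$ and a potential on $\Omega$ whose K\"ahler metric $\omega_0$
\begin{enumerate}
\item is complete and has bounded curvature,
\item has negatively pinched holomorphic sectional curvature, and
\item satisfies $\A(v,w)<0$ at every point for all non-zero $v,w$,
\end{enumerate}
but whose K\"ahler-Ricci flow has positive anti-bisectional curvature for some pair of vectors at some positive time.
\end{theorem}

The closest precedent for these examples is the work of Knopf \cite{Knopf}, who showed that K\"ahler-Ricci flow does not preserve non-negative Ricci curvature (see M\'aximo \cite{Maximo} for the compact case). We borrow his strategy of differentiating the curvature of a highly symmetric metric at $t=0$. The metric in Theorem \ref{Counterexample} comes from Calabi's ansatz \cite{Calabi79}, and $\tau$ is the momentum variable of Hwang and Singer \cite{HwangSinger}. We are not aware of an earlier counterexample to the claim.

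\subsection{The gap in the earlier argument}

Section 3 of \cite{KhanZheng} checks that the reaction term in the evolution of $R$ is non-positive at a null pair of $\A$, and then refers to Shi's maximum principle argument. We do not dispute the inequality for the reaction term. However, the tensor maximum principle \cite{Hamilton86} also needs the curvature condition to be invariant under parallel transport. Transport in the imaginary directions does not in general keep a vector polarized, and as a result $(\Delta R)(\V,\overline\W,\V,\overline\W)$ can be positive at a null pair. Lemma \ref{Laplacian} isolates the term responsible.

Theorem 2 of \cite{KhanZheng} uses the maximum principle in the same way, and Corollaries 1--4 there are deduced from the claim. These statements therefore need new proofs, although we do not assert that they are false.

\subsection{A corrected statement}

Taking the extra term into account gives the following result.

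\begin{theorem}\label{Corrected}
Let $\omega_0$ be a complete metric on $T\Omega$, given by a potential on $\Omega$, with $\A\leq0$. Let $\omega_t$, $t\in[0,T]$, be a K\"ahler-Ricci flow starting from $\omega_0$ with $|R|\leq K$. Then
\begin{equation}\label{LinearBound}
\A_t(v,w)\leq C(n)K^2\,t\,|v|_t^2\,|w|_t^2 ,
\end{equation}
where $C(n)$ depends only on $n$. If $n=1$, then $\A_t\leq0$.
\end{theorem}

No bound on the derivatives of the initial curvature is assumed. By Theorem \ref{Counterexample}, the factor $t$ cannot be replaced by $o(t)$ when $n\geq2$. The case $n=1$ is the classical preservation of non-positive Gaussian curvature. Thus the claim holds exactly when $n=1$.

\section{Background}\label{Background}

\subsection{Background on tube domains}

We use the holomorphic coordinates $z=\frac12(x+\sqrt{-1}\,y)$, with $x\in\Omega$ and $y\in\R^n$. Then $\partial_{z^i}$ and $\partial_{\bar z^i}$ both act on functions of $x$ as $\partial_{x_i}$. Subscripts on $\Psi$ denote partial derivatives. The K\"ahler metric has components $h_{i\bar j}=g_{ij}:=\Psi_{ij}$, and it is complete exactly when the Hessian metric $g$ on $\Omega$ is complete. The usual coordinate formulas for the curvature read
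\begin{equation}\label{Curvature}
R_{i\bar jk\bar l}=-\Psi_{ijkl}+g^{pq}\Psi_{ikp}\Psi_{jlq},\qquad
\Ric_{i\bar j}=-\partial_i\partial_jL,
\end{equation}
where $L=\log\det g$. As in \cite{KhanZheng}, the hyperbolic potential $-\log x$ has negative curvature. An affine map of $\Omega$ that preserves $\Psi$ extends to a holomorphic isometry that takes polarized vectors to polarized vectors.

Suppose that $n=2$ and $\Psi$ is even in $x_2$. On the axis $x_2=0$, put $\alpha=\Psi_{11}$ and $\beta=\Psi_{22}$, and let primes denote derivatives in $x_1$. Every component with an odd number of indices equal to $2$ vanishes on the axis, and \eqref{Curvature} gives
\begin{equation}\label{Axis}
\begin{aligned}
-R_{1\bar11\bar1}&=\alpha''-\frac{(\alpha')^2}{\alpha}, &
-R_{1\bar12\bar2}&=\beta''-\frac{(\beta')^2}{\beta},\\
-R_{1\bar21\bar2}&=\beta''-\frac{\alpha'\beta'}{\alpha}, &\qquad
-R_{2\bar22\bar2}&=\Psi_{2222}-\frac{(\beta')^2}{\alpha}.
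\end{aligned}
\end{equation}
These four components determine the curvature tensor. In particular,
\begin{equation}\label{Expansion}
\begin{split}
\A(v,w)={}&R_{1\bar11\bar1}\,v_1^2w_1^2+4R_{1\bar12\bar2}\,v_1v_2w_1w_2+R_{2\bar22\bar2}\,v_2^2w_2^2\\
&+R_{1\bar21\bar2}\,(v_1^2w_2^2+v_2^2w_1^2).
\end{split}
\end{equation}

\subsection{Background on K\"ahler-Ricci flow}

The flow in the claim is the one supplied by the following theorem.

\begin{theorem*}[Shi \cite{Shi89,Shi97}; Chen-Zhu \cite{ChenZhu}]
Let $\omega_0$ be a complete K\"ahler metric with $|R|\leq K_0$. There are $T,K>0$, depending only on $n$ and $K_0$, and a smooth K\"ahler solution of \eqref{KRF} on $[0,T]$ that starts from $\omega_0$ and has $|R|\leq K$. Solutions of bounded curvature are unique, and isometries of $\omega_0$ remain isometries along them.
\end{theorem*}

On a tube domain, $h_{i\bar j}$ therefore stays independent of $y$. By \eqref{Curvature}, it is the Hessian of a potential satisfying
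\begin{equation}\label{PotentialFlow}
\partial_t\Psi=L=\log\det g .
\end{equation}

This is all that Theorem \ref{Counterexample} requires. Later we also use the evolution of the curvature (see \cite{Shi97,Cao}). In a unitary frame, with $\Delta=\frac12\sum_p(\nabla_p\nabla_{\bar p}+\nabla_{\bar p}\nabla_p)$, it is
\begin{equation}\label{Evolution}
\begin{split}
\partial_tR_{i\bar jk\bar l}={}&\Delta R_{i\bar jk\bar l}+Q_{i\bar jk\bar l}
-\tfrac12\big(\Ric_{i\bar p}R_{p\bar jk\bar l}+\Ric_{p\bar j}R_{i\bar pk\bar l}\\
&\qquad+\Ric_{k\bar p}R_{i\bar jp\bar l}+\Ric_{p\bar l}R_{i\bar jk\bar p}\big),\\
Q_{i\bar jk\bar l}={}&R_{i\bar jp\bar q}R_{q\bar pk\bar l}+R_{i\bar lp\bar q}R_{q\bar pk\bar j}-R_{i\bar pk\bar q}R_{p\bar jq\bar l}.
\end{split}
\end{equation}
For Theorem \ref{Strict} we need Shi's local estimates in the version that holds up to the initial time.

\begin{theorem*}[\cite{Chow}, Theorem 14.16]
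Consider a complete Ricci flow on $[0,T]$ with $|R|\leq K$. Suppose that at $t=0$ we have $|\nabla^jR|\leq K$ for $j\leq4$ on a ball $B(p,r_0)$. Then $|\nabla^jR|(p,t)\leq C(n,K,r_0,T)$ for $j\leq 4$ and $t\in[0,T]$.
\end{theorem*}

\section{Non-positive anti-bisectional curvature is not preserved}\label{MainSection}

Here we prove Theorem \ref{Counterexample}. The variables $x_3,\dots,x_n$ give a flat factor that contributes to neither $\A$ nor $L$, so we take $n=2$.

\subsection{The initial metric}

Put $s=x_1+x_2^2/2$ and $q=\tau/(1+\tau)\in(0,1)$. The map $\tau\mapsto\log\tau-1/\tau$ is a diffeomorphism from $(0,\infty)$ onto $\R$. Hence $\tau$, $q$ and $\Psi=\phi(s)$ are smooth functions of $s$, and
\begin{equation}\label{Rules}
\tau'=\tau q,\qquad q'=q^2(1-q).
\end{equation}
Differentiating $\phi=\tau+\log\tau$ gives
\begin{equation}\label{PhiDerivatives}
\phi'=\tau,\quad \phi''=\tau q,\quad \phi'''=\tau q^2(2-q),\quad \phi''''=\tau q^3(6-8q+3q^2).
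\end{equation}
The Hessian metric is
\begin{equation}\label{Warped}
g=\phi''\,ds^2+\phi'\,dx_2^2=\frac{1+\tau}{\tau^2}\,d\tau^2+\tau\,dx_2^2 ,
\end{equation}
which is positive definite. Along a curve of finite length, $\log\tau$ is bounded, and then so is $x_2$. Hence $g$ is complete.

The affine maps $(x_1,x_2)\mapsto(x_1-cx_2-c^2/2,\;x_2+c)$ preserve $s$, so it suffices to compute the curvature on the axis $x_2=0$. For \emph{any} potential of the form $\phi(s)$, we have $\alpha=\phi''$, $\beta=\phi'$ and $\Psi_{2222}=3\phi''$ there. By \eqref{Axis} and \eqref{Expansion}, $R_{1\bar21\bar2}=0$ and
\begin{equation}\label{GeneralPhi}
\begin{split}
-\A(v,w)={}&\Big(\phi''''-\frac{(\phi''')^2}{\phi''}\Big)v_1^2w_1^2\\
&+4\Big(\phi'''-\frac{(\phi'')^2}{\phi'}\Big)v_1v_2w_1w_2+2\phi''\,v_2^2w_2^2 .
\end{split}
\end{equation}
By \eqref{PhiDerivatives}, the two expressions in large parentheses equal $2\tau q^3(1-q)^2$ and $\tau q^2(1-q)$. Therefore
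\begin{equation}\label{Square}
\A(v,w)=-2\tau q\,\big(q(1-q)\,v_1w_1+v_2w_2\big)^2\leq0 .
\end{equation}
Now rescale the coordinate vectors to unit length. Since $q/\tau=1-q$, the components $R_{1\bar11\bar1}$, $R_{1\bar12\bar2}$ and $R_{2\bar22\bar2}$ become
\begin{equation}\label{Unitary}
-2(1-q)^3,\qquad -(1-q)^2,\qquad -2(1-q).
\end{equation}
So the curvature is bounded, and $\omega_0$ satisfies all the hypotheses of the claim.

\subsection{The first time derivative}

At $x_*=(-1,0)$ we have $\tau=1$ and $q=\frac12$. For $v=(2,1)$ and $w=(2,-1)$, formula \eqref{Square} gives $\A_0(v,w)=0$.

At $t=0$ we have $L=\ell(s)$, where $\ell=\log(\phi'\phi'')=\log(\tau^2q)$. The flow and the family of potentials $(\phi+t\ell)(s)$ thus have the same metric, and the same time derivative of the metric, at $t=0$. The curvature at a point is a smooth function of the $2$-jet of the metric. We may therefore compute $\partial_t\A$ at $t=0$ by substituting $\phi+t\ell$ into \eqref{GeneralPhi}. Using $\phi'''/\phi''=\frac34$ and $\phi''/\phi'=\frac12$ at $x_*$, we obtain
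\begin{align*}
-\partial_t\A_t(v,w)\big|_{t=0}
&=16\big(\ell''''-\tfrac32\ell'''+\tfrac9{16}\ell''\big)-16\big(\ell'''-\ell''+\tfrac14\ell'\big)+2\ell''\\
&=16\ell''''-40\ell'''+27\ell''-4\ell' .
\end{align*}
By \eqref{Rules},
\begin{align*}
\ell'&=3q-q^2,\\
\ell''&=3q^2-5q^3+2q^4,\\
\ell'''&=6q^3-21q^4+23q^5-8q^6,\\
\ell''''&=(18q^2-84q^3+115q^4-48q^5)\,q^2(1-q).
\end{align*}
At $q=\frac12$ these equal $\frac54$, $\frac14$, $\frac1{32}$ and $-\frac5{128}$. Hence
\[
\partial_t\A_t(v,w)\big|_{t=0}=\frac58+\frac54-\frac{27}4+5=\frac18 .
\]
This proves Theorem \ref{Counterexample}. \qed

\section{An example with strictly negative anti-bisectional curvature}

To prove Theorem \ref{Strict}, we bend the parabolic level sets of the previous example into hyperbolas.

\subsection{The initial metrics}

Fix a smooth concave function $m(\tau)$ on $[0,\infty)$ that equals $1+\tau$ on $[0,\frac32]$ and is constant on $[2,\infty)$. Put
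\[
q=\frac{\tau m_\tau}{m},\qquad b=-\frac{\tau^2m_{\tau\tau}}{m}.
\]
Then $1\leq m\leq3$, and $b$ is non-negative and bounded. Since $0\leq \tau m_\tau\leq2$ and, by concavity, $m\geq1+\tau m_\tau$, we have $0\leq q\leq\frac23$.

The function $s(\tau)=-\int_\tau^\infty m(\sigma)\sigma^{-2}\,d\sigma$ is a diffeomorphism from $(0,\infty)$ onto $(-\infty,0)$. Choose $\phi(s)$ with $\phi'=\tau$, so that $\phi''=\tau^2/m$. For $\epsilon>0$, consider the convex domain
\[
\Omega_\epsilon=\Big\{1-\epsilon x_1>\sqrt{1+\epsilon x_2^2}\Big\},
\]
and on it define
\[
r=\sqrt{(1-\epsilon x_1)^2-\epsilon x_2^2},\qquad s=\frac{1-r}{\epsilon},\qquad \Psi^\epsilon=\phi(s).
\]
Write $1-\epsilon x_1=r\cosh\theta$ and $\sqrt\epsilon\,x_2=r\sinh\theta$. Translations in $\theta$ are affine maps preserving $\Psi^\epsilon$, so we may again compute on the axis. The expansion
\[
s=x_1+\frac{x_2^2}{2(1-\epsilon x_1)}+\frac{\epsilon x_2^4}{8(1-\epsilon x_1)^3}+O(x_2^6)
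\]
shows that on the axis
\[
\alpha=\frac{\tau^2}{m},\qquad\beta=\frac\tau r,\qquad\Psi^\epsilon_{2222}=\frac{3\beta'}{r}.
\]
It follows that $g=m\tau^{-2}d\tau^2+\epsilon^{-1}\tau r\,d\theta^2$. This metric is positive definite, and it is complete for the same reason as \eqref{Warped}.

Put $\mu=\tau/m$ and $\eta=\epsilon m/(\tau r)$. As $m$ is non-decreasing, $r=1-\epsilon s\geq1+\epsilon m/\tau$, and so $0<\eta<1$. Along the axis,
\[
\tau'=\mu\tau,\quad \mu'=\mu^2(1-q),\quad q'=\mu(q-q^2-b),\quad \eta'=\mu\eta(q-1+\eta).
\]
Consequently,
\begin{align*}
(\log\alpha)'&=\mu(2-q), & (\log\alpha)''&=\mu^2\big(2(1-q)^2+b\big),\\
(\log\beta)'&=\mu(1+\eta), & (\log\beta)''&=\mu^2(1-q+\eta^2).
\end{align*}
We substitute these into \eqref{Axis} and rescale the coordinate vectors to unit length. Since $\mu^2/\alpha=1/m$, the components in this unitary frame are
\begin{equation}\label{StrictComponents}
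\begin{aligned}
-mR_{1\bar11\bar1}&=2(1-q)^2+b, &\qquad -mR_{1\bar12\bar2}&=1-q+\eta^2,\\
-mR_{1\bar21\bar2}&=2\eta^2+q\eta, & -mR_{2\bar22\bar2}&=2+\eta(1-\eta).
\end{aligned}
\end{equation}
Thus the curvature is bounded independently of $\epsilon$. In the same frame, \eqref{Expansion} becomes
\begin{equation}\label{SumOfSquares}
\begin{split}
-m\,\A(v,w)={}&2\big((1-q)v_1w_1+v_2w_2\big)^2+2\eta^2(v_1w_2+v_2w_1)^2\\
&+\eta(1-\eta)v_2^2w_2^2+b\,v_1^2w_1^2+q\eta\,(v_1^2w_2^2+v_2^2w_1^2).
\end{split}
\end{equation}
Every term on the right is non-negative. If the first three vanish, then $v_2w_2=v_1w_1=v_1w_2+v_2w_1=0$. The polynomial $(v_1+v_2\sigma)(w_1+w_2\sigma)$ is then zero, so $v=0$ or $w=0$. This proves property (3).

For a $(1,0)$-vector $\X$ with complex components $X_1,X_2$, the formulas \eqref{StrictComponents} and the bound $q\leq\frac23$ give
\begin{align*}
-m\,R(\X,\overline\X,\X,\overline\X)&\geq\tfrac29|X_1|^4+2|X_2|^4+\big(4(1-q)-2q\eta\big)|X_1X_2|^2\\
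&\geq\tfrac19|\X|^4 .
\end{align*}
Hence properties (1)--(3) hold for every $\epsilon>0$.

\subsection{Loss of negativity}

Let $F_\epsilon(t)=\A_t(v,w)$ along the flow starting from $\Psi^\epsilon$. Here we evaluate at the point $(s(1),0)$, where $\tau=1$, on the vectors with coordinates $v=(2,1)$ and $w=(2,-1)$.

As $\epsilon\to0$, the function $(1-r)/\epsilon$ converges smoothly to $x_1+x_2^2/2$ near this point. Also $m=1+\tau$ near $\tau=1$. So on a fixed neighborhood of the point, $\Psi^\epsilon$ converges smoothly to a translate of the potential \eqref{Potential}, up to an additive constant. By Section \ref{MainSection},
\[
F_\epsilon(0)\to0,\qquad F_\epsilon'(0)\to\tfrac18 .
\]

Because the initial curvatures are uniformly bounded, the flows exist on a common interval $[0,T]$ with a common curvature bound. The local derivative estimates then bound $\nabla^jR$, $j\leq4$, at our point, uniformly for $t\in[0,T]$ and small $\epsilon$. Differentiating \eqref{Evolution} expresses $\partial_t^2R$ as a universal polynomial in these tensors. Thus $|F_\epsilon''|\leq C$ with $C$ independent of $\epsilon$, and
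\[
\liminf_{\epsilon\to0}F_\epsilon(t)\geq\frac t8-\frac{Ct^2}2 .
\]
Choosing first $t>0$ and then $\epsilon$ small gives $F_\epsilon(t)>0$. This proves Theorem \ref{Strict}. \qed

\subsection{The origin of the examples}

The same formulas explain the choice \eqref{Potential}. For a potential $\phi(x_1+x_2^2/2)$, put $\tau=\phi'$ and $m=\tau^2/\phi''$. Then \eqref{SumOfSquares} holds with $\eta=0$, so $\A\leq0$ if and only if $m$ is a concave function of $\tau$. The Legendre transform $\phi^*$ satisfies $\phi^*_{\tau\tau}=m/\tau^2$, and \eqref{PotentialFlow} becomes $\partial_t\phi^*=\log(m/\tau^3)$. Hence
\[
\partial_tm=\tau^2(\log m)_{\tau\tau}+3 .
\]
For the borderline profile $m=1+\tau$ this gives $\partial_tm_{\tau\tau}=(4\tau-2)/(1+\tau)^4$. Concavity is therefore lost immediately wherever $\tau>\frac12$.

\section{The maximum principle on tube domains}

\subsection{The Laplacian of the curvature}

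We regard $R$ as a real $4$-tensor on $\Omega$, so that $\A(v,w)=R(v,w,v,w)$. Let $\widehat\nabla$ and $\widehat\Delta$ be the Levi-Civita connection and the rough Laplacian of $(\Omega,g)$. Given a $g$-orthonormal basis $\{e_a\}$ at a point, define endomorphisms $\Gamma_a$ by $g(\Gamma_av,w)=D^3\Psi(e_a,v,w)$, and put
\[
\gamma=\frac12\sum_a\Gamma_ae_a,\qquad \LL=\widehat\Delta+\widehat\nabla_\gamma .
\]
The Christoffel symbols of $g$ are $\frac12g^{pq}\Psi_{ikq}$, so $\LL f=g^{ij}\partial_i\partial_jf$ for functions $f$.

\begin{lemma}\label{Laplacian}
Let $P_a(\sigma)=\A(e^{\sigma\Gamma_a}v,\,e^{-\sigma\Gamma_a}w)$. Then
\begin{equation}\label{Splitting}
(\Delta R)(\V,\overline\W,\V,\overline\W)=(\LL R)(v,w,v,w)-\frac14\sum_aP_a''(0).
\end{equation}
\end{lemma}

\begin{proof}
After a linear change of coordinates, $\{e_a\}$ is the coordinate basis. With $X_a=\partial_{x_a}$ and $Y_a=\partial_{y_a}$, we have $\Delta=\sum_a(\nabla^2_{X_a,X_a}+\nabla^2_{Y_a,Y_a})$ at the point. The Christoffel symbols of the K\"ahler metric are $g^{pq}\Psi_{ikq}$. So on $(1,0)$-fields with constant coefficients,
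\[
\nabla_{X_a}=\frac12\,\Gamma_a,\qquad\nabla_{Y_a}=\frac{\sqrt{-1}}2\,\Gamma_a .
\]
In the $x$-directions $\nabla$ thus agrees with $\widehat\nabla$, and these directions contribute $\widehat\Delta R$. The second formula gives $\sum_a\nabla_{Y_a}Y_a=-\gamma$, so
\[
\sum_a\nabla^2_{Y_a,Y_a}R=\sum_a\nabla_{Y_a}\nabla_{Y_a}R+\widehat\nabla_\gamma R .
\]
Along the line $y=\sigma e_a$, the components of $R$ and $\Gamma_a$ are constant. The parallel transports of $\V$ and $\overline\W$ along this line have components $e^{-\sqrt{-1}\sigma\Gamma_a/2}v$ and $e^{\sqrt{-1}\sigma\Gamma_a/2}w$. Since $P_a$ extends to an entire function,
\[
(\nabla_{Y_a}\nabla_{Y_a}R)(\V,\overline\W,\V,\overline\W)
=\frac{d^2}{d\sigma^2}\Big|_{\sigma=0}P_a\Big(-\frac{\sqrt{-1}\,\sigma}2\Big)=-\frac14P_a''(0).\qedhere
\]
\end{proof}

Suppose that $\A\leq0$ everywhere and $\A(v,w)=0$. The first term on the right of \eqref{Splitting} is non-positive, as the maximum principle requires. But each $P_a$ has a maximum at $\sigma=0$, so the term $-\frac14\sum_aP_a''(0)$ is \emph{non-negative}. This is the term missing from \cite{KhanZheng}.

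\subsection{A second verification of Theorem \ref{Counterexample}}

We can now recompute the value $1/8$ from \eqref{Evolution}. Let $e_1,e_2$ be the orthonormal frame along the coordinate directions of \eqref{Warped}. By \eqref{Unitary}, in this frame
\[
\A=-2(1-q)E^2,\qquad E(v,w)=(1-q)v_1w_1+v_2w_2 .
\]
At $x_*$ we have $q=\frac12$, $v=(\sqrt2,1)$, $w=(\sqrt2,-1)$ and $E(v,w)=0$. Along any variation of the point and the vectors, $\A$ therefore has first derivative zero and second derivative $-2\dot E^2$. In particular, the Ricci terms in \eqref{Evolution} vanish. Three terms remain.
\begin{enumerate}
\item The frame is parallel along $e_1$, and there $\dot E=-2q'/\sqrt{\phi''}=-\sqrt2/4$. Along $e_2$ the frame rotates, and $\dot E$ is a multiple of $v_1w_2+v_2w_1=0$. Hence $(\LL R)(v,w,v,w)=-\frac14$.
\item The matrix $\Gamma_1$ is diagonal, so $P_1\equiv0$. For $\Gamma_2=\frac1{\sqrt2}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ we get $\dot E=(v_1w_2-v_2w_1)/(2\sqrt2)=-1$. Hence $-\frac14\sum_aP_a''(0)=\frac12$.
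\item Put $\kappa=\sum_pE(v,e_p)E(e_p,w)=-\frac12$. At $x_*$ we have $R_{i\bar jk\bar l}=-\frac12(E_{ij}E_{kl}+E_{il}E_{kj})$, so $Q(\V,\overline\W,\V,\overline\W)=\frac12\kappa^2-\kappa^2=-\frac18$.
\end{enumerate}
The sum is $-\frac14+\frac12-\frac18=\frac18$, as before. The reaction term has the sign found in \cite{KhanZheng}, but the missing term outweighs the other two.

\subsection{Proof of Theorem \ref{Corrected}}

The curvature bound makes the metrics $g_t$ uniformly equivalent, so they are all complete. We first bound $\Gamma_a$ in terms of the curvature. Estimates for $D^3\Psi$ based on completeness go back to Calabi \cite{Calabi58}. Here a Riccati inequality suffices.

\begin{lemma}\label{Cubic}
If $g$ is complete and $|R|\leq K$, then $|D^3\Psi(v,v,v)|\leq\sqrt{2K}\,|v|^3$. Consequently $|\Gamma_a|\leq C(n)\sqrt K$.
\end{lemma}

\begin{proof}
Let $v$ be the velocity of a unit-speed geodesic, and let $\xi$ be the vector dual to $D^3\Psi(v,v,\cdot)$. The geodesic equation is $\dot v=-\xi/2$. By \eqref{Curvature}, the function $c=D^3\Psi(v,v,v)=g(\xi,v)$ satisfies
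\[
\dot c=D^4\Psi(v,v,v,v)-\tfrac32|\xi|^2=-\A(v,v)-\tfrac12|\xi|^2\leq K-\tfrac12c^2 .
\]
If $c<-\sqrt{2K}$ at some time, then $c$ tends to $-\infty$ in finite time, which is impossible on a complete manifold. Replacing $v$ by $-v$ gives the upper bound. The last assertion follows because a symmetric trilinear form is controlled by its values on the diagonal.
\end{proof}

Next we need a barrier at infinity, as in Shi's maximum principle \cite{Shi97}. On a convex domain, the symmetrized Bregman divergence of $\Psi$ provides one.

\begin{lemma}\label{Barrier}
There is a smooth function $\rho\geq1$ on $\Omega\times[0,T]$ such that $(\partial_t-\LL)\rho>K\rho$, and $\rho\to\infty$ uniformly in $t$ as $x$ leaves compact sets.
\end{lemma}

\begin{proof}
Translate so that $0\in\Omega$, and let
\[
f(x,t)=x\cdot\big(D\Psi(x,t)-D\Psi(0,t)\big)=\int_0^1g_{ij}(\sigma x,t)\,x_ix_j\,d\sigma .
\]
This is the energy of the segment from $0$ to $x$. So $f\geq d_{g_t}(0,x)^2$, which tends to infinity uniformly in $t$. Keeping only the part of the segment inside a small fixed ball about $0$ shows that the Euclidean norm of $x$ is at most $C(1+f)$.

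Direct differentiation gives $\LL f=2n+x\cdot DL(x,t)$. By \eqref{PotentialFlow},
\[
(\partial_t-\LL)f=-2n-x\cdot DL(0,t)\geq-C'(1+f)
\]
for some $C'>0$. We take $\rho=e^{(C'+K+1)t}(1+f)$.
\end{proof}

Now let $u(x,t,v,w)=\A_t(v,w)/(|v|_t^2|w|_t^2)$. This is a bounded function on $\Omega\times[0,T]\times\mathbb{RP}^{n-1}\times\mathbb{RP}^{n-1}$.

Given unit vectors $v,w$ at $(x_0,t_0)$, extend them by $\widehat\nabla$-parallel transport along the radial geodesics of $g_{t_0}$, independently of $t$. Put $U(x,t)=u(x,t,v(x),w(x))$. At $(x_0,t_0)$ we have $\LL U=(\LL R)(v,w,v,w)$, while $\partial_tU$ differs from $(\partial_tR)(v,w,v,w)$ by at most $C(n)K^2$. Lemma \ref{Cubic} gives $|P_a''(0)|\leq C(n)K^2$. So \eqref{Evolution} and \eqref{Splitting} yield
\begin{equation}\label{Subsolution}
(\partial_t-\LL)U\leq C_0K^2\qquad\text{at }(x_0,t_0),
\end{equation}
where $C_0$ depends only on $n$.

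Fix $\delta>0$. The function $u-C_0K^2t-\delta\rho$ is negative at $t=0$, and also for $x$ outside a compact set. Suppose that it is not negative everywhere. Then it vanishes for a first time at some $(x_0,t_0,v,w)$ with $t_0>0$. At that point
\[
0\leq(\partial_t-\LL)(U-C_0K^2t-\delta\rho)<0
\]
by \eqref{Subsolution} and Lemma \ref{Barrier}, a contradiction. Letting $\delta\to0$ proves \eqref{LinearBound}.

Finally, let $n=1$. Then $u=-L''/g$ and $\partial_tL=-u$, so $(\partial_t-\LL)u=u^2$. At a first zero of $u-\delta\rho$ we would have
\[
0\leq(\partial_t-\LL)(u-\delta\rho)<u^2-Ku\leq0,
\]
because $0<u\leq K$ there. Hence $u<\delta\rho$ for every $\delta>0$, and $u\leq0$. \qed

\medskip

Our examples concern short times, and they say nothing about the limit of the normalized flow. In particular, they do not decide the statement of Corollary 1 in \cite{KhanZheng}.

\begin{question}
Suppose that a tube domain carries a complete metric with $\A\leq0$ and negatively pinched holomorphic sectional curvature. Must its complete K\"ahler-Einstein metric satisfy $\A\leq0$?
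\end{question}

\end{document}
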